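\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\id}{\mathrm{id}}
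\newcommand{\an}{\mathrm{an}}
\newcommand{\cj}[2]{{}^{#1}\!#2}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{The failure of the index theorems in o-minimal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local-to-global principle for o-minimal structures: analytic problems which are locally solvable, and whose solutions have enough gauge freedom, have global definable solutions in an o-minimal expansion of the field of real Puiseux series. It gives a single o-minimal structure in which: (i) every complex line bundle on a closed real manifold is flat; (ii) the torus has a metric of constant curvature $+1$; (iii) the K3 surface has a metric of positive scalar curvature, and the Atiyah--Singer theorem fails; (iv) the Riemann--Roch theorem fails on the projective line; (v) a definably compact complex surface has a cohomology ring which no classical compact complex surface has. No expansion that is o-minimal, or even definably complete, restores these theorems.
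\end{abstract}

\maketitle

\section{Introduction}

O-minimal geometry (\cite{vdd}) is geometry over an arbitrary real closed field, governed by one finiteness axiom. A large part of classical geometry survives in this generality. We mention triangulation and trivialization (\cite{vdd}), the transfer theorems of algebraic topology (\cite{bo}), the Hauptvermutung (\cite{sh}), complex analytic geometry (\cite{ps01}, \cite{ps08}), and sheaf cohomology with the six operations and Verdier duality (\cite{ejp}, \cite{ep}).

In the introduction to \cite{ep}, Edmundo and Prelli name the next stage of this development: characteristic classes, the Hirzebruch--Riemann--Roch formula and the Atiyah--Singer theorem in non-standard o-minimal structures. Such theorems cannot simply be transferred from the reals. Indeed, Hrushovski and Peterzil (\cite{hp}) showed that the o-minimal structure of Lipshitz and Robinson (\cite{lr}) is not elementarily equivalent to any expansion of the real field.

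Our aim is to show that the analytic part of this programme is false, and to isolate the reason. Let $R$ be the field of real Puiseux series and let $K=R(\sqrt{-1})$. We construct one polynomially bounded o-minimal expansion $\MM$ of $R$ with all the following properties. Classical closed manifolds are given their analytic structure and are extended to $R$.

\begin{itemize}
\item[(i)] \emph{Stokes and Chern--Weil.} On every closed manifold, every real cohomology class of degree at least two is represented by an analytic form with a definable $C^\infty$ primitive. Every complex line bundle on such a manifold has a definable flat unitary connection, and $S^1\times S^3$ has a definable K\"ahler structure (Corollaries \ref{cor stokes} and \ref{cor flat}).
\item[(ii)] \emph{Gauss--Bonnet.} Every closed flat manifold of dimension at least two has definable metrics of constant sectional curvature $+1$ and $-1$ (Corollary \ref{cor gb}).
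\item[(iii)] \emph{Atiyah--Singer.} Every closed manifold of dimension at least two with a metric of non-negative scalar curvature has a definable metric of positive scalar curvature. On the K3 surface, the Dirac operator of this metric has topological index $2$ and analytic index $0$ (Theorem \ref{thm psc} and Corollary \ref{cor as}).
\item[(iv)] \emph{Riemann--Roch.} On $\PP^1(K)$ there is a definable $K$-holomorphic line bundle $L$ of degree zero with $h^0(L)=h^0(\Omega^1\otimes L^{-1})=0$ (Theorem \ref{thm rr}).
\item[(v)] \emph{Enriques--Kodaira.} There is a definably compact $K$-manifold of dimension two with even intersection form, $c_1^2=8$ and $c_2=100$. It violates Noether's inequality, and no compact complex surface has the same cohomology ring (Theorem \ref{thm noether}).
\end{itemize}

All five come from a local-to-global principle, which we prove for linear differential equations (Theorem \ref{thm linear}), for deformations of tensor fields (Theorem \ref{thm tensor}) and for smoothings of singularities (Theorem \ref{thm smoothing}). The last version says that every compact complex space with isolated smoothable singularities has a global smoothing in some o-minimal structure. The restriction on the degree in (i) is sharp (Remark \ref{nrmk degree one}). The topological theory of characteristic classes is not affected. What fails is its connection with curvature and with differential equations.

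Several failures of analytic theorems in o-minimal geometry are already known. There are non-algebraic one-dimensional tori (\cite{ps04}), the Poincar\'e lemma fails (\cite{bf}, \cite{hko}), and definable coherent cohomology is badly behaved (\cite{ek}, \cite{de}). These examples live in structures on $\RR$ or in their elementary extensions. They reflect a shortage of definable functions, and the missing functions exist in an ultrapower of the reals. In (i)--(v), by contrast, there exist definable objects which the classical theorems forbid. In particular, the vanishing statements in (iii) and (iv) persist in every definably complete expansion of every elementary extension of $\MM$.

The closest earlier result is \cite{hp}. The sentence found there is local, and concerns a functional equation with a formal solution but no convergent one. Our examples are global and need no divergent series. Some involve only a strict inequality: in $\MM$ there are smooth functions $a,b$ on the torus with $\partial_xa+\partial_yb>0$ everywhere.

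The paper is organized as follows. Section \ref{sec prelim} fixes the setting and proves a theorem of the complement. Section \ref{sec structures} constructs the o-minimal structures. Section \ref{sec real} treats real manifolds and Section \ref{sec complex} treats complex manifolds. Each section contains an extended summary, which describes the method and says which ideas come from the literature.

\section{Preliminaries}\label{sec prelim}

Throughout, $R=\bigcup_{n\geq1}\RR((\ep^{1/n}))$, ordered so that $\ep$ is a positive infinitesimal, and $\Lambda=\RR[[\ep]]$. We write $\st$ for the standard part of a finite element, and $U^\sharp=\st^{-1}(U)\subseteq R^n$ for $U\subseteq\RR^n$. The \emph{monad} of $a\in\RR^n$ is $\{a\}^\sharp$. A \emph{box} is a product $B$ of closed intervals with rational endpoints, and $B(R)$ is its set of $R$-points. Definability always allows parameters. Our reference for o-minimality is \cite{vdd}.

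\subsection{Extended summary}
Our functions are given on each monad by a power series, and the series on different monads need not be related. They differ in this respect from the functions of \cite{lr}, which live on the same field but are given by one series on a whole box.

The main result of the section is Proposition \ref{prop complement}, a version of Gabrielov's theorem of the explicit complement (\cite{ga}). It concerns functions depending on the parameter $\ep$, and derivatives with respect to the parameter are not allowed. For this reason we give a proof. The treatment of closures is Gabrielov's, and the final induction follows Wilkie (\cite{wi}).

\subsection{Formal maps and their conjugates}

\begin{defn}
A \emph{formal map} on an open set $U\subseteq\RR^n$ is an arbitrary family $\varphi=(\varphi_a)_{a\in U}$ with $\varphi_a\in\Lambda[[x-a]]^m$. We identify it with the map $U^\sharp\to R^m$, $x\mapsto\varphi_{\st x}(x)$.
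\end{defn}

This map is $C^\infty$ for the order topology, its partial derivatives are computed termwise, and it determines the series $\varphi_a$. Formal maps are composed and inverted monad by monad. A \emph{formal automorphism at $a$} is an element of $\Lambda[[x-a]]^n$ congruent to $x$ modulo $\ep$. These form a group acting on the monad of $a$.

An \emph{analytic family} on $U$ is a real analytic map $F(x,t)$ on a neighborhood of $U\times\{0\}$. Its Taylor series, with $t=\ep$, form a formal map $F_\ep$. In particular, analytic maps on $U$ are formal maps.

\begin{fact}[\cite{vdd86}, \cite{dmm}, \cite{mi94}]\label{fact an}
The expansion $R_\an$ of $R$ by the restrictions of analytic maps to boxes is an elementary extension of $\RR_\an$. It is o-minimal and polynomially bounded. For every definable $m:S\times(0,1)\to R$ there is $\kappa\in\NN$ such that, for each $s\in S$, if $m(s,r)>0$ for all sufficiently small $r$, then $m(s,r)>r^\kappa$ for all sufficiently small $r$.
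\end{fact}

Let $\Gamma$ be the group of ring automorphisms of $\Lambda$ which fix $\ep$ and are the identity modulo $\ep$. They need not fix $\RR$. Each $\sigma\in\Gamma$ is $\ep$-adically continuous and extends to an automorphism of $R$ fixing all $\ep^{1/n}$. The extension preserves the order, each monad and each set $B(R)$. The \emph{conjugate} $\cj\sigma\varphi=\sigma\circ\varphi\circ\sigma^{-1}$ of a formal map is again a formal map:
\begin{equation}\label{eq conj}
\varphi_a=\sum_\alpha c_\alpha(x-a)^\alpha\quad\Longrightarrow\quad(\cj\sigma\varphi)_a=\sum_\alpha\sigma(c_\alpha)(x-\sigma(a))^\alpha .
\end{equation}
Conjugation commutes with the field operations, composition, inversion and partial derivatives.

\subsection{Analytic manifolds over $R$}

A \emph{base} is a countable family $\cB$ of real analytic functions on open subsets of Euclidean spaces which is closed under partial derivatives. Let $\RR_\cB$ and $R_\cB$ be the expansions of the two fields by the restrictions of these functions to boxes. By Fact \ref{fact an}, $R_\cB$ is an elementary extension of $\RR_\cB$. We put
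$$\Gamma_\cB=\{\sigma\in\Gamma:\ \cj\sigma b=b\text{ for all }b\in\cB\}.$$
If an analytic family $F(x,t)$ belongs to $\cB$, then $\Gamma_\cB$ fixes $F_\ep$.

\begin{fact}[\cite{gr}]\label{fact embed}
A real analytic manifold $X$ embeds analytically as a closed submanifold of some $\RR^N$, and there is an analytic retraction $r$ of a neighborhood onto $X$ which is a submersion. If $X$ is compact, every analytic vector bundle on $X$ is generated by finitely many analytic sections.
\end{fact}

Let $X$ be a closed analytic manifold, that is, compact and without boundary. Suppose that $\cB$ contains the local expressions, in a finite atlas, of $X$ and of certain analytic objects on it. By compactness these objects are definable in $\RR_\cB$. They therefore extend to the definably compact manifold $X(R)$, which is the union of the monads of the points of $X$.

An expansion of an ordered field is \emph{definably complete} if every non-empty bounded definable subset of the line has a supremum. This holds for o-minimal structures and for ultrapowers of arbitrary expansions of $\RR$. A \emph{definably complete extension} of a structure will mean a definably complete expansion of one of its elementary extensions.

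\begin{fact}[\cite{mi01}]\label{fact max}
In a definably complete expansion of an ordered field, a continuous definable function on a non-empty, closed and bounded definable set attains its maximum.
\end{fact}

The mean value theorem and the second derivative test follow as usual.

\begin{nrmk}\label{nrmk jets}
A pointwise identity of differential geometry, such as the Lichnerowicz formula, involves only finite jets of the objects concerned. It is a sentence of $\RR_\cB$ in which the jets are quantified variables. So it holds for sufficiently differentiable definable objects in every definably complete extension of $R_\cB$.
\end{nrmk}

\subsection{A theorem of the complement}

Consider an expansion of $R$ by the graphs of some functions on boxes. By the Tarski--Seidenberg theorem, its existentially definable sets are the finite unions of sets
\begin{equation}\label{eq exist}
\{x:\ \exists u_1\in B_1(R)\dots\exists u_m\in B_m(R)\ \ (x,u,\varphi_1(u_1),\dots,\varphi_m(u_m))\in S\},
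\end{equation}
where the $\varphi_l:B_l(R)\to R$ are among the given functions and $S$ is semi-algebraic over $R$.

\begin{prop}\label{prop complement}
Let $\cF$ be a set of functions of the form $F_{\ep|B(R)}$, with $F(x,t)$ a real-valued analytic family on a neighborhood of a box $B$. Suppose that $\cF$ is closed under the derivatives $\partial/\partial x_l$. Then, in $(R,\cF)$, the complement of an existentially definable set is existentially definable.
\end{prop}

\begin{proof}
All sets in this proof are definable in $R_\an$, so we may use o-minimality.

A \emph{term} on a box $B$ is a polynomial over $R$ in the coordinates $z$ and in functions $\varphi(z_{i_1},\dots,z_{i_n})$, $\varphi\in\cF$, which are defined on all of $B(R)$. Indices may be repeated. Partial derivatives of terms are terms. A set is \emph{simple} if it is a finite union of sets
\begin{equation}\label{eq basic}
\{z\in B(R):\ P(z)=0,\ Q_1(z)>0,\dots,Q_k(z)>0\}
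\end{equation}
with $P,Q_j$ terms, and \emph{sub-simple} if it is a coordinate projection of a simple set. Simple sets are closed under finite unions, intersections, differences, products and identification of variables. Sub-simple sets are closed under finite unions, intersections, products and projections.

\begin{clm}\label{clm closure}
If $Z\subseteq R^p\times R^q$ is simple, then so is $Z^{\cl}=\{(x,y):y\in\cl(Z_x)\}$.
\end{clm}

We may assume that $Z$ is given by \eqref{eq basic}, with $B=B'\times B''$ and $Q_1=1$. Put $Q=\min_jQ_j$. For $z=(x,y)\in Z^{\cl}$ the function
$$r\mapsto\sup\{Q(x,y'):\ y'\in Z_x,\ |y'-y|\leq r\}$$
is positive. By Fact \ref{fact an} there is $\kappa$, independent of $z$, such that there are points $y'\in Z_x$ arbitrarily close to $y$ with $Q(x,y')>|y'-y|^\kappa$. For $z=(x,y)\in B(R)\setminus Z^{\cl}$ the function
$$r\mapsto\min\big(\{1\}\cup\{|P(x,y')|:\ y'\in B''(R),\ |y'-y|=r,\ Q(x,y')\geq r^\kappa/4\}\big)$$
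is positive for small $r$. So it exceeds $r^\lambda$ for small $r$, with $\lambda$ independent of $z$.

Let $T_z$ denote the Taylor polynomial at $z$, in the variables $y$, of order $\max(\kappa,\lambda)$. Put
$$E_z=\{h\neq0:\ y+h\in B''(R),\ |T_zP(h)|\leq|h|^\lambda/2,\ T_zQ_j(h)\geq|h|^\kappa/2\text{ for all }j\}.$$
By Taylor's formula and the choice of $\kappa$, we have $0\in\cl(E_z)$ for $z\in Z^{\cl}\setminus Z$. By Taylor's formula and the choice of $\lambda$, we have $0\notin\cl(E_z)$ for $z\in B(R)\setminus Z^{\cl}$. Hence
$$Z^{\cl}=Z\cup\{z\in B(R):0\in\cl(E_z)\}.$$
The condition $0\in\cl(E_z)$ is semi-algebraic in $y$ and the Taylor coefficients, which are terms. This proves the claim.

\begin{clm}\label{clm boundary}
If $A\subseteq[-1,1]^n\times[-1,1]$ is sub-simple, then there is a sub-simple $H\subseteq[-1,1]^{n+1}$ such that each fiber $H_x$ is finite and contains the boundary of $A_x$.
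\end{clm}

Let $A$ be the projection of a simple set $Z$ with coordinates $(x,v,y)$. For $0<s\leq1$, let $Z^s$ be obtained from $Z$ by replacing each condition $Q_j>0$ with $Q_j\geq s$. Let $A^s$ be its projection. These sets are closed and bounded, and $A^s$ increases to $A$ as $s$ decreases to $0$. The set
$$W=\{(x,s,v,y):\ 0<s\leq1,\ (x,v,y)\in Z^s\}$$
is simple.

Let $W'\subseteq W$ consist of the points at which the coordinate $v$ has a local maximum or a local minimum on the fiber $W_{x,s}$. A point $(v,y)$ fails to be a local minimum exactly when it lies in the closure of $\{(v',y')\in W_{x,s}:v'<v\}$, and similarly for maxima. So $W'$ is simple by Claim \ref{clm closure}.

Let $L$ be the projection of $W'$ to the coordinates $(x,s,v)$. Each fiber $L_{x,s}$ is finite. Otherwise, by definable choice and monotonicity, $W'_{x,s}$ would contain a continuous curve $v\mapsto(v,y(v))$ over an open interval, and no point of this curve is a local extremum. Moreover, $L_{x,s}$ contains the boundary of $A^s_x$, since this set is a finite union of points and closed intervals.

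Put $H=\{(x,v):(0,v)\in\cl(L_x)\}$. Closures commute with projections of bounded definable sets, so $H$ is sub-simple by Claim \ref{clm closure}. Since $\dim L_x\leq1$, the frontier of $L_x$ is finite, and so is $H_x$. Finally, let $v$ be a boundary point of $A_x$. Every interval around $v$ contains a point of $A_x$ and a point outside $A_x$. It therefore contains a boundary point of $A^s_x$ for all small $s$. Hence $v\in H_x$, which proves the claim.

\medskip
We now show, by induction on $n$, that the complement in $[-1,1]^n$ of a sub-simple subset is sub-simple. The case $n=0$ is trivial. Let $A$ and $H$ be as in Claim \ref{clm boundary}, and add $\pm1$ to every fiber of $H$. The numbers $|H_x|$ are bounded. The sets $\{x:|H_x|\geq k\}$ are sub-simple, and by induction so are the sets $\{x:|H_x|=k\}$.

Over each of the latter, the graph of the $i$-th element of $H_x$ is sub-simple, and so is the open band between two consecutive graphs. These graphs and bands $C$ partition $[-1,1]^{n+1}$. Each fiber $C_x$ is either contained in $A_x$ or disjoint from it. Thus $C\setminus A$ is the part of $C$ over the complement of the projection of $C\cap A$, which is sub-simple by induction.

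To conclude, apply $x\mapsto x/\sqrt{1+x^2}$ in each coordinate. The arguments and values of the functions in $\cF$ range over boxes. So, by \eqref{eq exist}, this map identifies the existentially definable subsets of $R^n$ with the sub-simple subsets of $(-1,1)^n$.
\end{proof}

\section{Locally standard structures}\label{sec structures}

For a family $\Phi$ of formal maps, let $\MM_\Phi$ be the expansion of $R$ by the components of the maps in $\Phi$ and all their partial derivatives, each restricted to the boxes in its domain. In this section we give a criterion for $\MM_\Phi$ to be o-minimal, and a way of meeting it.

\subsection{Extended summary}
An existential formula evaluates the functions of the language at finitely many points. So we only require that, near each finite set of points, one automorphism in $\Gamma$ makes the maps in $\Phi$ analytic. The automorphisms for different finite sets need not be related. Proposition \ref{prop complement} then takes care of all other formulas.

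The automorphisms come from Proposition \ref{prop generic}: every infinitesimal perturbation of a generic entire map, however incoherent from one monad to the next, is a conjugate of that map. Generic functions were used to build o-minimal structures on $\RR$ by Le Gal (\cite{lg}) and D. J. Miller (\cite{djm}). Derivations compatible with a family of functions are also a known tool, see Fornasiero and Kaplan (\cite{fk}). We use multijet transversality to produce many such derivations, and then we exponentiate them.

\subsection{Gluing}

\begin{defn}
A family $\Phi$ of formal maps is \emph{locally standard} if the following holds. For all $\varphi_1,\dots,\varphi_m\in\Phi$, not necessarily distinct, and all real points $a_l$ in the domain of $\varphi_l$, there are $\sigma\in\Gamma$ and analytic families $F_l$ on neighborhoods $V_l$ of $a_l$ such that $\varphi_l=\cj\sigma{(F_{l,\ep})}$ on $V_l^\sharp$ for every $l$.
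\end{defn}

\begin{thm}[Gluing]\label{thm gluing}
If $\Phi$ is locally standard, then $\MM_\Phi$ is o-minimal and polynomially bounded. Every definable set is existentially definable, and is a finite union of sets $\sigma(A)$ with $\sigma\in\Gamma$ and $A$ definable in $R_\an$.
\end{thm}

\begin{proof}
Components and partial derivatives of the maps in $\Phi$ again form a locally standard family. Let $A$ be a set of the form \eqref{eq exist}. The real box $B_1\times\dots\times B_m$ is compact. So it is covered by the interiors of finitely many boxes $B_1^j\times\dots\times B_m^j$ for which there are $\sigma_j\in\Gamma$ and analytic families $F^j_l$ with
$$\varphi_l=\cj{\sigma_j}{(F^j_{l,\ep})}\quad\text{near }B^j_l\qquad(l=1,\dots,m).$$
Taking standard parts, we see that these boxes also cover the $R$-points of $B_1\times\dots\times B_m$.

Let $\cF_j$ consist of the $F^j_{l,\ep}$ and all their derivatives in $x$, restricted to $B^j_l(R)$. Then $\sigma_j$ is an isomorphism of $(R,\cF_j)$ onto a reduct of $\MM_\Phi$. Moreover, $A=\bigcup_j\sigma_j(A_j)$ with $A_j$ existentially definable in $(R,\cF_j)$. By Proposition \ref{prop complement}, the complement of $A_j$ is existentially definable in $(R,\cF_j)$. Hence the complement of $\sigma_j(A_j)$ is existentially definable in $\MM_\Phi$. So is the complement of $A$, being a finite intersection of such sets.

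Thus the existentially definable sets of $\MM_\Phi$ are closed under complements. Every definable set is therefore existentially definable, and has the stated form. The elements of $\Gamma$ are automorphisms of the ordered field, so o-minimality and polynomial boundedness follow from Fact \ref{fact an}.
\end{proof}

\subsection{Generic entire maps}

A \emph{space of entire maps} is one of the following Fr\'echet spaces, with uniform convergence on compact subsets of $\CC^n$:
\begin{itemize}
\item the entire maps $\CC^n\to\CC^m$ with real Taylor coefficients, viewed as maps $\RR^n\to\RR^m$ (\emph{real type});
\item all entire maps $\CC^n\to\CC^m$, viewed as maps $\RR^{2n}\to\RR^{2m}$ (\emph{complex type}).
\end{itemize}
A \emph{perturbation} of an entire map $f$ is a formal map $\tilde f$ such that each $\tilde f_a$ is congruent modulo $\ep$ to the Taylor series of $f$ at $a$. In the complex type we also require that $\tilde f_a\in\CC[[\ep]][[z-a]]^m$.

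\begin{prop}\label{prop generic}
Let $\cB$ be a base, and let $(O_i)_{i\in I}$ be a countable family of non-empty open subsets of spaces of entire maps. Then there are $f_i\in O_i$ with the following property: for every family of perturbations $\tilde f_i$ of the $f_i$, there is $\sigma\in\Gamma_\cB$ with $\cj\sigma f_i=\tilde f_i$ for all $i$.
\end{prop}

\begin{proof}
Let $\Omega$ be the quotient of the $\RR$-vector space $\Omega_{\RR/\QQ}$ of K\"ahler differentials by the span of the elements
$$d(b(a))-\sum_l\partial_lb(a)\,da_l\qquad(b\in\cB,\ a\text{ in the domain of }b).$$
The linear forms on $\Omega$ are the derivations $D$ of $\RR$ which satisfy the chain rule for all $b\in\cB$. We call them \emph{compatible}.

For $f=(f_i)\in\prod_iO_i$, a point $a$ in the domain of $f_i$ and a multi-index $\alpha$, put
$$\theta_{i,a,\alpha}=d(\partial^\alpha f_i(a))-\sum_l\partial_l\partial^\alpha f_i(a)\,da_l .$$
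In the complex type we use holomorphic derivatives and complex coordinates, and separate real and imaginary parts. In both types $\theta_{i,a,\alpha}$ is a tuple of elements of $\Omega$.

\begin{clm}\label{clm indep}
There is $f$ such that the components of the $\theta_{i,a,\alpha}$, for all $i$, $a$ and $\alpha$, are linearly independent in $\Omega$.
\end{clm}

Fix $i_1,\dots,i_p\in I$ and $k\in\NN$. Let $Y$ be the manifold of tuples $(a^1,\dots,a^p)$, with $a^l$ in the domain of $f_{i_l}$, in which points belonging to the same index are distinct. Let
$$jf:Y\to\RR^N,\qquad(a^l)_l\mapsto\big(a^l,(\partial^\alpha f_{i_l}(a^l))_{|\alpha|\leq k}\big)_l$$
be the multijet map.

Call a function of $w\in\RR^{N'}$ \emph{elementary} if it is a polynomial over $\QQ$, or has the form $w_{j_0}-b(w_{j_1},\dots,w_{j_n})$ with $b\in\cB$. For $N'\geq N$ and elementary $H_1,\dots,H_r$, let $S\subseteq\RR^{N'}$ be the manifold of common zeros of the $H_j$ at which their differentials are independent. Let $\pi:S\to\RR^N$ be the projection to the first $N$ coordinates.

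The set of $f$ for which $jf$ is transverse to $\pi$ on a given compact subset of $Y\times S$ is open. It is also dense. Indeed, let $q$ range over tuples of polynomial maps of sufficiently large bounded degree. By Hermite interpolation, $(a,q)\mapsto j(f+q)(a)$ is a submersion. So, by Sard's theorem, $j(f+q)$ is transverse to $\pi$ for almost all $q$. There are countably many choices of $i_1,\dots,i_p$, $k$ and $S$. By Baire's theorem there is $f$ for which every $jf$ is transverse to every $\pi$.

Suppose that there is a non-trivial linear relation for this $f$. It involves only the entries of one multijet $z=jf(a)$, and reads $\sum_j\xi_j\,dz_j=0$ in $\Omega$. Here $\xi$ is a non-zero covector on $\RR^N$ which, by the form of the $\theta_{i,a,\alpha}$, annihilates the image of the differential of $jf$ at $a$.

Only finitely many of the defining relations of $\Omega$ are used. Extend $z$ to a tuple $w\in\RR^{N'}$ containing all the points and values which occur in them. In characteristic zero, the linear relations among the $dw_j$ in $\Omega_{\RR/\QQ}$ are spanned by the gradients at $w$ of the polynomials over $\QQ$ vanishing at $w$. Hence the pullback of $\xi$ to $\RR^{N'}$ lies in the span of the differentials at $w$ of the elementary functions vanishing at $w$. Choose such functions $H_1,\dots,H_r$ whose differentials form a basis of this span. They define a manifold $S$ through $w$, and $\xi$ annihilates $d\pi(T_wS)$. This contradicts transversality and proves the claim.

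\begin{clm}\label{clm exp}
Let $D$ be a compatible derivation, acting coefficientwise on $\Lambda$, and let $k\geq1$. Then $\tau=\exp(\ep^kD)$ belongs to $\Gamma_\cB$. For every perturbation $g$ of $f_i$ we have
$$(\cj\tau g)_a\equiv g_a+\ep^k\sum_\alpha\frac{\langle D,\theta_{i,a,\alpha}\rangle}{\alpha!}(x-a)^\alpha\pmod{\ep^{k+1}} .$$
\end{clm}

The exponential of the derivation $\ep^kD$ converges to an element of $\Gamma$. Since $\cB$ is closed under derivatives, the chain rule can be iterated, and $D^m(b(a))$ is given by Fa\`a di Bruno's formula. This says that $\tau(b(a))=b(\tau(a))$ for all $b\in\cB$ and real $a$. Applying it to all $\partial^\alpha b$ in \eqref{eq conj}, we get $\cj\tau b=b$. The congruence follows from \eqref{eq conj} and $\tau\equiv1+\ep^kD$ modulo $\ep^{k+1}$. This proves the claim.

\medskip
Let $f$ be as in Claim \ref{clm indep} and let the $\tilde f_i$ be given. Put $\sigma_0=\id$. Suppose that $\sigma_{k-1}\in\Gamma_\cB$ satisfies $\cj{\sigma_{k-1}}f_i\equiv\tilde f_i$ modulo $\ep^k$, for all $i$ and at all points. By Claim \ref{clm indep}, we can prescribe all the values $\langle D,\theta_{i,a,\alpha}\rangle$ of a compatible derivation. So, by Claim \ref{clm exp}, we can choose $D$ such that $\sigma_k=\exp(\ep^kD)\circ\sigma_{k-1}$ satisfies the same congruences modulo $\ep^{k+1}$. Since $\sigma_k\equiv\sigma_{k-1}$ modulo $\ep^k$, the $\sigma_k$ converge to some $\sigma\in\Gamma$. By \eqref{eq conj} we have $\sigma\in\Gamma_\cB$ and $\cj\sigma f_i=\tilde f_i$.
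\end{proof}

\subsection{Constructions}

A \emph{construction} consists of:
\begin{itemize}
\item[(C0)] a base $\cB$ and a finite product $O$ of non-empty open subsets of spaces of entire maps;
\item[(C1)] for each $f\in O$, a family $\Phi_f$ of formal maps.
\end{itemize}
These data are subject to the following condition:
\begin{itemize}
\item[(C2)] for all $f\in O$, all $\varphi_1,\dots,\varphi_m\in\Phi_f$ and all real points $a_l$ in the domain of $\varphi_l$, there are a perturbation $\tilde f$ of $f$ and analytic families $F_l$ such that $\varphi_l=\cj\sigma{(F_{l,\ep})}$ near $a_l$, for every $l$ and every $\sigma\in\Gamma_\cB$ with $\cj\sigma f=\tilde f$.
\end{itemize}

\begin{thm}\label{thm realize}
Given countably many constructions, we can choose $f$ in each of them so that the union $\Phi$ of all the bases and all the families $\Phi_f$ is locally standard. In particular, $\MM_\Phi$ is o-minimal and polynomially bounded.
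\end{thm}

\begin{proof}
Apply Proposition \ref{prop generic} to the union of the bases and to the disjoint union of the families of open sets. Given finitely many maps and points, (C2) provides a perturbation in each construction. A single $\sigma$ realizes all these perturbations and fixes all the bases. Now apply Theorem \ref{thm gluing}.
\end{proof}

Note that the generic maps $f$ themselves are not put into the language.

\medskip\noindent
{\bf Convention:} A statement holds \emph{in a suitable structure} if there is a construction such that the statement holds in $\MM_\Phi$ whenever $\Phi$ is locally standard and contains $\cB\cup\Phi_f$ for some $f\in O$. The base is always understood to contain the local expressions of the countably many analytic objects which are fixed before $f$ is chosen.

By Theorem \ref{thm realize}, countably many such statements hold together in one o-minimal structure. There are countably many closed manifolds up to diffeomorphism, each with countably many complex line bundles and with finite-dimensional cohomology. So the results below give the structure $\MM$ of the introduction.

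\section{The Gauss--Bonnet and Atiyah--Singer theorems}\label{sec real}

In this section $X\subseteq\RR^N$ is a closed analytic manifold, and $r$ is a retraction as in Fact \ref{fact embed}.

\subsection{Extended summary}
Suppose that a problem has local solutions which are gauge equivalent at each point. On each monad we pick one of them, with no regard for continuity, and we apply a generic global gauge transformation to the result. Near finitely many points, the incoherence of our choices can be absorbed into a perturbation of this gauge transformation. This is condition (C2). No cocycle condition is needed, and so the classical obstruction in $H^2$ does not appear.

We carry this out for linear equations and then for tensor fields. The application to the Dirac operator is Lichnerowicz's argument (\cite{lm}), with the maximum principle in place of integration.

\subsection{Linear equations}

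\begin{thm}[Local-to-global principle for linear equations]\label{thm linear}
Let $E^0\xrightarrow{P}E^1\xrightarrow{Q}E^2$ be linear differential operators with analytic coefficients between analytic vector bundles on $X$. Suppose that, at every point, the induced sequence of formal power series sections is exact. Let $\eta$ be an analytic section of $E^2$ such that $Qu=\eta$ has an analytic solution near every point. Then, in a suitable structure, $Qu=\eta$ has a definable $C^\infty$ solution on $X(R)$.
\end{thm}

\begin{proof}
Take a finite open cover $(U_j)$ of $X$ and analytic sections $w_j$ on $U_j$ with $Qw_j=\eta$. For each $a\in X$ choose $j(a)$ with $a\in U_{j(a)}$. Let $e_1,\dots,e_m$ be analytic sections generating $E^0$. Let $O$ be the space of entire maps $\RR^N\to\RR^m$ of real type, and write $[f]=\sum_l f_{l|X}\,e_l$.

For $f\in O$, define a section $v$ of $E^1$ over $X(R)$ by
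$$v=P[f]+\ep\,w_{j(a)}\quad\text{on the monad of }a.$$
Let $\Phi_f$ consist of the local expressions of $v$ in a finite atlas. We have $Qv=\ep\eta$ on every monad. So $u=v/\ep$ is the required solution, once we have checked (C2).

Given finitely many distinct points $p\in X$, take disjoint neighborhoods $V_p\subseteq U_{j(p)}$. For $a\in V_p$, the germ of $w_{j(a)}-w_{j(p)}$ at $a$ is killed by $Q$. By exactness its Taylor series equals $P[q_a]$ for some $q_a\in\RR[[x-a]]^m$. Put $\tilde f_a=f+\ep q_a$ for $a\in\bigcup_pV_p$, and $\tilde f_a=f$ at all other points of $\RR^N$. If $\sigma\in\Gamma_\cB$ and $\cj\sigma f=\tilde f$, then over $V_p$ we have
$$v=P[\tilde f]+\ep\,w_{j(p)}=\cj\sigma{\big(P[f]+\ep\,w_{j(p)}\big)}.$$
Since $P[f]+t\,w_{j(p)}$ is an analytic family, this is (C2).
\end{proof}

\begin{cor}[Failure of Stokes' theorem]\label{cor stokes}
Let $\eta$ be a closed analytic form of degree $k\geq2$ on $X$. In a suitable structure, $\eta=du$ for a definable $C^\infty$ form $u$ on $X(R)$.
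\end{cor}

\begin{proof}
Apply Theorem \ref{thm linear} to the exterior derivative on forms of degrees $k-2$ and $k-1$. The hypotheses are the formal and the analytic Poincar\'e lemma.
\end{proof}

\begin{nrmk}\label{nrmk degree one}
The corollary is false for $k=1$. Suppose that $\eta=du$ with $u$ definable and $C^1$. Let $\gamma$ be a loop in $X$ which is polygonal in the charts. Subdivide $\gamma$ at finitely many real points, apply the mean value theorem to $u\circ\gamma$ on each piece, and take standard parts. We obtain Riemann sums for $\int_\gamma\eta$, of arbitrarily small mesh, which are zero. Hence $\eta$ is exact in the classical sense.
\end{nrmk}

\begin{cor}[Failure of Chern--Weil theory]\label{cor flat}
Let $L$ be a complex line bundle on $X$, and let $n\geq1$. In a suitable structure:
\begin{enumerate}
\item $L$ has a definable $C^\infty$ flat unitary connection;
\item $S^1\times S^{2n+1}$ has a definable $C^\infty$ K\"ahler structure, that is, a Riemannian metric with a parallel orthogonal almost complex structure.
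\end{enumerate}
\end{cor}

\begin{proof}
(1) The bundle $L$ is the pullback of the tautological bundle by an analytic map to a complex projective space. So it has an analytic unitary connection $\nabla$, with curvature $i\eta$, say. If $du=\eta$, then $\nabla-iu$ is flat.

(2) By (1), the Hopf bundle $\pi:S^{2n+1}\to\PP^n(\CC)$ has a closed definable connection form $\theta$. Let $Z$ be the generator of the circle action, and let $ds$ be the length element of $S^1$. Take the metric $\pi^*g_{FS}+\theta^2+ds^2$. Take the almost complex structure which lifts that of $\PP^n(\CC)$ to $\ker\theta\cap\ker ds$ and sends $\partial_s$ to $Z$. Over $\RR$, for any local flat connection, these formulas give a local product of $\PP^n(\CC)$ and $\CC$. So the structure is K\"ahler by Remark \ref{nrmk jets}.
\end{proof}

\begin{nrmk}
Restrict $\theta$ to the complement of a point in $S^3(R)$. We get a closed definable $1$-form on $R^3$ which has no primitive in any definably complete extension. Indeed, a primitive would have a maximum on a Hopf circle, whereas $\theta(Z)=1$. Over $\RR$, such primitives always exist in the Pfaffian closure (\cite{sp}).
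\end{nrmk}

\subsection{Deformations of tensor fields}

\begin{thm}[Local-to-global principle for deformations]\label{thm tensor}
Let $g_0$ be an analytic tensor field on $X$ and let $(U_j)$ be a finite open cover. Let $g_{j,t}$ be analytic families of tensor fields on $U_j$ with $g_{j,0}=g_0$. Suppose that for each $b\in U_j\cap U_k$ there is a formal automorphism $\gamma$ at $b$ with $g_{j,\ep}=\gamma^*g_{k,\ep}$ on the monad of $b$.

Then, in a suitable structure, there is a definable $C^\infty$ tensor field $g$ on $X(R)$ with the following property: for some analytic diffeomorphism $h$ of $X$, the field $g$ agrees on each monad with one of the $h^*g_{j,\ep}$.
\end{thm}

\begin{proof}
For each $b\in X$ choose $j(b)$ with $b\in U_{j(b)}$. Let $O$ be the set of entire maps $f:\RR^N\to\RR^N$ of real type such that $h=r\circ f_{|X}$ is defined and is a diffeomorphism of $X$. This set is open and contains the identity. Put
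$$g=h^*g_{j(h(a)),\ep}\quad\text{on the monad of }a,$$
and let $\Phi_f$ consist of the local expressions of $g$.

To check (C2), take finitely many distinct points $p\in X$, and put $k(p)=j(h(p))$. Choose disjoint neighborhoods $V_p$ with $h(V_p)\subseteq U_{k(p)}$. For $a\in V_p$ there is a formal automorphism $\gamma_a$ at $h(a)$ such that $g=(\gamma_a\circ h)^*g_{k(p),\ep}$ on the monad of $a$.

Near $f(a)$ choose analytic coordinates in which $r$ is the projection to the first factor of a product, and put $\tilde f_a=(\gamma_a\times\id)\circ f$. Then $r\circ\tilde f_a=\gamma_a\circ h$ on $X$. At all other points put $\tilde f_a=f$. If $\sigma\in\Gamma_\cB$ and $\cj\sigma f=\tilde f$, then over $V_p$ we have
$$g=(r\circ\tilde f_{|X})^*g_{k(p),\ep}=\cj\sigma{\big(h^*g_{k(p),\ep}\big)},$$
as required.
\end{proof}

\begin{cor}[Failure of the Gauss--Bonnet theorem]\label{cor gb}
Let $X$ be a closed flat Riemannian manifold of dimension at least two. In a suitable structure, $X(R)$ has definable $C^\infty$ Riemannian metrics of constant sectional curvature $+1$ and $-1$.
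\end{cor}

\begin{proof}
Fix a sign, and cover $X$ by finitely many bounded isometric charts $U_j$. In each of them put
$$g_{j,t}=\big(1\pm t|x|^2/4\big)^{-2}\sum_l dx_l^2 .$$
This metric has constant curvature $\pm t$.

Let $b\in U_j\cap U_k$. Apply the Gram--Schmidt process for $g_{j,t}$ and for $g_{k,t}$ to one $g_0$-orthonormal frame at $b$. Let $\gamma_t$ be the map which matches the two resulting systems of normal coordinates. It is analytic in $(x,t)$, and $\gamma_0=\id$. It is an isometry, because the two metrics have the same constant curvature.

So Theorem \ref{thm tensor} gives a definable metric $g$ of constant curvature $\pm\ep$. The metric $\ep g$ has constant curvature $\pm1$.
\end{proof}

\subsection{Scalar curvature and the Dirac operator}

We use the following results of Bourguignon, DeTurck--Kazdan and Cheeger--Gromoll.

\begin{fact}[{\cite[Chapters 4--6]{be}}, \cite{cg}]\label{fact ricci}
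Let $X$ be a closed connected manifold with a metric of non-negative scalar curvature. If $X$ has no metric of positive scalar curvature, then the given metric is Ricci-flat. A closed Ricci-flat manifold is analytic, and has a finite normal Riemannian cover $Y\times T^k$, with $Y$ closed and simply connected and $T^k$ a flat torus.
\end{fact}

\begin{lem}\label{lem hess}
Let $Y$ be a closed, simply connected, analytic Riemannian manifold. There is a linear differential operator $C$ with analytic coefficients, from symmetric $2$-tensors to $1$-forms, such that $C(\nabla^2u)=du$ for all functions $u$.
\end{lem}

\begin{proof}
Let $\mathrm{Rm}$ be the curvature tensor, with values in the endomorphisms of $TY$. Consider the bundle maps $\rho_m:v\mapsto((\nabla^j\mathrm{Rm})\,v)_{0\leq j\leq m}$.

On an analytic manifold, the holonomy algebra at a point is spanned by the values of the $\nabla^j\mathrm{Rm}$ at that point (\cite[II.10 and III.9]{kn}). Since $Y$ is simply connected, a tangent vector killed by every $\rho_m$ therefore extends to a parallel vector field. This field is a gradient, so it has a zero and vanishes identically. By compactness, some $\rho_m$ is injective at all points. It then has the analytic left inverse $(\rho_m^*\rho_m)^{-1}\rho_m^*$.

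Let $v$ be the gradient of $u$. By the Ricci identity, $\mathrm{Rm}\,v$ is obtained by applying a differential operator to the Hessian $\nabla v$. The same holds for every $(\nabla^j\mathrm{Rm})v$, by induction and the formula
$$(\nabla^{j+1}\mathrm{Rm})v=\nabla\big((\nabla^j\mathrm{Rm})v\big)-(\nabla^j\mathrm{Rm})\nabla v .$$
Composing with the left inverse of $\rho_m$, we obtain $C$.
\end{proof}

\begin{thm}\label{thm psc}
Let $X$ be a closed manifold of dimension at least two which has a metric of non-negative scalar curvature. In a suitable structure, $X(R)$ has a definable $C^\infty$ metric of positive scalar curvature.
\end{thm}

\begin{proof}
We may assume that $X$ is connected. If it has a classical metric of positive scalar curvature, we approximate that metric by an analytic one. Otherwise let $Y\times T^k$ be as in Fact \ref{fact ricci}. If $Y$ is a point, we use Corollary \ref{cor gb}.

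So assume that $n=\dim Y\geq2$, and let $g$ be the Ricci-flat metric of $Y$. The deck transformations preserve the span of the parallel vector fields, so they act by product isometries. They induce a finite group $G$ of isometries of $Y$. It is enough to find a $G$-invariant definable metric of positive scalar curvature on $Y(R)$, since its product with the flat metric descends to $X(R)$.

By Corollary \ref{cor stokes}, applied to the volume form, there is a definable $C^\infty$ one-form $\beta$ on $Y(R)$ with $\dv\beta=1$. Taking formal adjoints in Lemma \ref{lem hess} gives the identity $\dv\dv\circ\,C^*=-\dv$ between differential operators with analytic coefficients. Hence $q=-C^*\beta$ satisfies $\dv\dv q=1$. Put
$$h=q-\frac{\tr q}{n-1}\,g,\qquad\text{so that}\qquad h-(\tr h)g=q .$$
At a Ricci-flat metric the linearization of the scalar curvature is (\cite[1.174]{be})
$$\scal'_g(h)=\dv\dv\big(h-(\tr h)g\big).$$
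Thus $\scal'_g(h)=1$. Averaging over $G$, we may assume that $h$ is invariant.

The $2$-jet of $h$ is bounded by an element of $R$. So there is $c\in R$ such that, for all sufficiently small $\delta>0$ in $R$, the tensor $g+\delta h$ is a metric and $\scal(g+\delta h)\geq\delta-c\delta^2$. This is positive for small $\delta$.
\end{proof}

The K3 surface is a spin manifold with $\hat A$-genus $2$, and it has a Ricci-flat metric $g$ by Yau's theorem (\cite{be}). Let $g'$ be the metric given by Theorem \ref{thm psc}. The positive square root of the endomorphism comparing $g'$ with $g$ is definable, and identifies the orthonormal frame bundles of the two metrics. So $g'$ has a definable Dirac operator $\mathcal D=\mathcal D^+\oplus\mathcal D^-$, acting on the spinor bundle of $g$. The symbol of $\mathcal D^+$ is definably homotopic, through elliptic symbols, to the classical one. Its topological index is therefore $2$.

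\begin{cor}[Failure of the Atiyah--Singer theorem]\label{cor as}
In every definably complete extension of this structure, neither $\mathcal D^+$ nor its formal adjoint $\mathcal D^-$ has a non-zero definable $C^2$ solution. Thus $\dim\ker\mathcal D^+-\dim\ker\mathcal D^-=0$, while the topological index is $2$.
\end{cor}

\begin{proof}
If $\mathcal D\psi=0$, then the Lichnerowicz formula (\cite[II.8]{lm}) and Remark \ref{nrmk jets} give
$$\tfrac12\tr\nabla^2|\psi|^2=|\nabla\psi|^2+\tfrac14\scal(g')\,|\psi|^2 .$$
By Fact \ref{fact max}, $|\psi|^2$ attains its maximum. The left side is non-positive there, so the maximum is zero.
\end{proof}

\section{The Riemann--Roch theorem and complex surfaces}\label{sec complex}

We identify $K$ with $R^2$. Following Peterzil and Starchenko (\cite{ps01}, \cite{ps08}), a \emph{$K$-manifold} is a Hausdorff definable space with a finite atlas of open subsets of $K^n$ and $K$-holomorphic transition maps. A formal map whose series lie in $\CC[[\ep]][[z-a]]$ is $K$-holomorphic.

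\subsection{Extended summary}
We apply the method of Section \ref{sec real} with holomorphic gauge transformations. First we construct a line bundle on $\PP^1(K)$ which behaves like $\mathcal O(-\ep)$. Then we smooth isolated singularities. Over $\CC$, local smoothings need not come from a global one (\cite{bw}). Here they always do, and since smoothing changes the topology we obtain new topological types.

The example in Theorem \ref{thm noether} uses Pinkham's smoothing of a cone (\cite{pi}). Its underlying smooth manifold is a fiber sum, of the kind used by Gompf (\cite{go}) to construct symplectic manifolds violating Noether's inequality.

\subsection{A line bundle on the projective line}

For a line bundle $L$ of degree zero on $\PP^1$, the Riemann--Roch theorem asserts that $h^0(L)-h^0(\Omega^1\otimes L^{-1})=1$.

\begin{thm}[Failure of the Riemann--Roch theorem]\label{thm rr}
In a suitable structure there is a definable $K$-holomorphic line bundle $L$ of degree zero on $\PP^1(K)$ with the following property. In every definably complete extension, all definable holomorphic $C^2$ sections of $L$ and of $\Omega^1\otimes L^{-1}$ are zero.
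\end{thm}

\begin{proof}
Let $z_0=z$ and $z_1=1/z$ be the coordinates of $\PP^1(\CC)$. Put $U_i=\{|z_i|<3\}$ and $\rho_i=1+|z_i|^2$, so that $\rho_0=|z|^2\rho_1$. For each $a$ choose $j(a)$ with $a\in U_{j(a)}$. Let $O$ be the set of pairs of entire functions $f_0(z_0)$, $f_1(z_1)$ with $|f_i-1|<1/2$ on $\{|z_i|\leq3\}$.

Let $\Phi_f$ consist of $c=f_1/f_0$ on $U_0\cap U_1$ and of the formal maps $H_i$ on $U_i$ given by
$$H_i=|f_i|^2\rho_{j(a)}^{\,\ep}\quad\text{on the monad of }a.$$
Here $\rho_j^\ep$ is the formal map of the analytic family $\rho_j^t$.

To check (C2), take disjoint neighborhoods $V_p\subseteq U_{j(p)}$ of finitely many distinct points $p$. For $a\in V_p$ we have $\rho_{j(a)}^{\,\ep}=|\gamma_a|^2\rho_{j(p)}^{\,\ep}$ at $a$, where $\gamma_a$ is $1$ or $\exp(\pm\ep\log z)$ for a local branch of the logarithm. Put $\tilde f_{i,a}=\gamma_af_i$ at these points, and leave $f_i$ unchanged elsewhere. Then $c=\tilde f_1/\tilde f_0$ and $H_i=|\tilde f_i|^2\rho_{j(p)}^{\,\ep}$ over $V_p$. This gives (C2).

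Let $L$ have frames $e_i$ on $\{|z_i|<2\}\subseteq\PP^1(K)$, with $e_1=c\,e_0$. The real part of $c$ is positive, so $L$ has degree zero. Since $H_1=|c|^2H_0$, the formulas $|e_i|^2=H_i$ define a Hermitian metric on $L$. Similarly, $|dz_i\otimes e_i^{-1}|^2=\rho_i^2/H_i$ defines one on $\Omega^1\otimes L^{-1}$.

For a positive function $H$ of $z_i$, write $\partial\bar\partial\log H$ for the rational expression $(HH_{z_i\bar z_i}-H_{z_i}H_{\bar z_i})/H^2$. Computing on each monad, we find
$$\partial\bar\partial\log H_i=\ep/\rho_i^2>0,\qquad\partial\bar\partial\log(\rho_i^2/H_i)=(2-\ep)/\rho_i^2>0 .$$
Thus a holomorphic section $s$ of either bundle satisfies $\partial\bar\partial\log|s|^2>0$ wherever $s\neq0$. This is impossible at a positive maximum of $|s|^2$, so $s=0$ by Fact \ref{fact max}.
\end{proof}

\subsection{Smoothing isolated singularities}

Let $X_0$ be a reduced compact complex space of pure dimension $n$ with a finite singular set $\Sigma$. Put $X_0^\circ=X_0\setminus\Sigma$.

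Suppose that a \emph{smoothing} of each $p\in\Sigma$ is given. This means that a neighborhood $U_p$ of $p$ is embedded as a closed subspace of an open ball $D_p\subseteq\CC^N$, with $p=0$, and is the fiber over $0$ of a closed subspace
$$\cX_p=\{(z,t):F_p(z,t)=0\}\subseteq D_p\times\Delta$$
which is flat over the disc $\Delta$ and smooth over it outside $(0,0)$. We take the $U_p$ pairwise disjoint. Let $X'$ be the closed manifold obtained from $X_0$ by replacing a conical neighborhood of each $p$ with the Milnor fiber of its smoothing.

We need the following known fact about submanifolds (compare \cite{ps08}).

\begin{lem}\label{lem atlas}
In an o-minimal expansion of $R$, let $Z\subseteq K^N$ be a definable set on which a coordinate projection $\pi:Z\to K^n$ is a local homeomorphism. Then $Z$ is a finite union of definable open subsets on which $\pi$ is injective.
\end{lem}

\begin{proof}
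The set $E=\{(z,z')\in Z^2:z\neq z',\ \pi z=\pi z'\}$ is closed in $Z^2$. So $\rho(z)=\min(1,\operatorname{dist}((z,z),E))$ is positive and continuous. By cell decomposition, $Z$ is a finite union of images of continuous definable sections $s$ over cells. Composing with a definable retraction onto the cell, extend $s$ to a continuous map $\bar s:W\to Z$ on an open neighborhood $W$ of the cell. Then $\pi$ is injective on
$$\{z\in\pi^{-1}(W):\ |z-\bar s(\pi z)|<\rho(\bar s(\pi z))/2\},$$
and this open set contains the image of $s$.
\end{proof}

\begin{thm}[Local-to-global principle for smoothings]\label{thm smoothing}
In a suitable structure there is a definably compact $K$-manifold $\bX$ of dimension $n$ which is definably homeomorphic to $X'(R)$.
\end{thm}

\begin{proof}
Put $Z_p=\{z\in D_p^\sharp:F_p(z,\ep)=0\}$. By transfer from $\RR_\an$, this is a $K$-submanifold of $K^N$ of dimension $n$.

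Cover the sets $U_p\setminus\{p\}$ by countably many open sets $V_j$ with holomorphic trivializations $\tau_{j,t}:V_j\to\cX_{p,t}$, $\tau_{j,0}=\id$. For each point $a$ of these sets choose $j(a)$ with $a\in V_{j(a)}$, and let $\tau$ be equal to $\tau_{j(a),\ep}$ on the monad of $a$. Then $\tau$ is a bijection from $(U_p\setminus\{p\})^\sharp$ onto $\{z\in Z_p:\st z\neq0\}$.

Let $\bX$ be the set obtained by gluing $(X_0^\circ)^\sharp$ and the $Z_p$ along $\tau$. It has a standard part map to $X_0$, whose fibers we again call monads.

Choose finitely many holomorphic charts $c_i:U_i\to\CC^n$ with bounded images, such that each $U_i$ is relatively compact in $X_0^\circ$ and the $U_i$ and $U_p$ cover $X_0$. Let $O$ be a small neighborhood of the identity in the space of tuples $(f_i)$ of entire maps $\CC^n\to\CC^n$. Then each $f_i\circ c_i$ is again a chart. Define maps on parts of $\bX$ by
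$$\chi_i=f_i\circ c_i:U_i^\sharp\to K^n,\qquad\chi_p:Z_p\hookrightarrow K^N .$$
Let $\Phi_f$ consist of the transition maps
$$\chi_i\circ\chi_k^{-1}=f_i\circ c_i\circ c_k^{-1}\circ f_k^{-1},\qquad\chi_p\circ\chi_i^{-1}=\tau\circ c_i^{-1}\circ f_i^{-1} .$$
They are holomorphic formal maps on $f_kc_k(U_i\cap U_k)$ and on $f_ic_i(U_i\cap U_p)$ respectively.

\begin{clm}
Condition (C2) holds.
\end{clm}

Finitely many points in the domains of these maps correspond to finitely many distinct points $q\in X_0^\circ$. Take disjoint neighborhoods $W_q$ of them, with $W_q\subseteq V_{j(q)}$ if $q$ lies in some $U_p$. For such $q$ and for $a\in W_q$, put
$$\gamma_a=\tau_{j(q),\ep}^{-1}\circ\tau_{j(a),\ep}.$$
This is a holomorphic formal automorphism of $X_0$ at $a$. At all other points put $\gamma_a=\id$.

For $a\in U_i$, let the series of $\tilde f_i$ at $c_i(a)$ be $f_i\circ c_i\circ\gamma_a^{-1}\circ c_i^{-1}$. Leave $f_i$ unchanged outside $c_i(U_i)$. Then, over $W_q$, we have
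$$\chi_i\circ\chi_k^{-1}=\tilde f_i\circ c_i\circ c_k^{-1}\circ\tilde f_k^{-1},$$
and, if $q\in U_p$,
$$\chi_p\circ\chi_i^{-1}=\tau_{j(q),\ep}\circ c_i^{-1}\circ\tilde f_i^{-1}.$$
If $\sigma\in\Gamma_\cB$ and $\cj\sigma f=\tilde f$, these are the conjugates by $\sigma$ of the same expressions in $f$, which come from analytic families. This proves the claim.

\begin{clm}
The maps $\chi_i$ and $\chi_p$ make $\bX$ a definably compact $K$-manifold.
\end{clm}

Let $l$ range over the indices $i$ and $p$, with $c_p$ the embedding of $U_p$ and $f_p=\id$. Choose finite unions $G_l$ of interiors of boxes, with $\overline{G_i}\subseteq f_ic_i(U_i)$ and $\overline{G_p}\subseteq D_p$, such that the sets $(f_lc_l)^{-1}(G_l)$ cover $X_0$. Then the sets $\chi_l^{-1}(G_l(R))$ cover $\bX$.

The standard part of the overlap of two of them lies in a compact subset of $U_l\cap U_{l'}$. So each transition map is needed only on finitely many boxes in its domain. Hence the overlaps and the transition maps are definable. They are $K$-biholomorphic, since this is so on each monad. By the Jacobian criterion and Lemma \ref{lem atlas}, each $Z_p\cap G_p(R)$ has a finite atlas.

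Every monad is open and lies in one of the sets $\chi_l^{-1}(G_l(R))$, so $\bX$ is Hausdorff. Shrinking the $G_l$, we cover $\bX$ by the preimages of finitely many closed and bounded sets. So $\bX$ is definably compact, which proves the claim.

\begin{clm}
If $O$ is small enough, then $\bX$ is definably homeomorphic to $X'(R)$.
\end{clm}

Let $\pi_p$ be the nearest point projection onto $U_p\setminus\{p\}$. It is real analytic on a neighborhood of this submanifold of $\CC^N$. For small real $t>0$, let $X_t$ be obtained by removing a small ball around each $p$ from $X_0$ and gluing in, along $\pi_p$, the part of $\cX_{p,t}$ inside a slightly larger ball. Then $X_t$ is a model of $X'$, and the family $(X_t)$ is definable in $\RR_\cB$.

By the trivialization theorem (\cite[Chapter 9]{vdd}), the fiber $X_\ep$ is definably homeomorphic to $X'(R)$. As a set, $X_\ep$ is obtained by gluing $(X_0^\circ)^\sharp$ and the $Z_p$ along the $\pi_p$. It remains to find a definable homeomorphism $\Psi:\bX\to X_\ep$.

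Embed $X_0^\circ$ analytically in a Euclidean space, with retraction $r$. Choose semi-algebraic $C^1$ functions $\lambda_l\geq0$, with compact support in $c_i(U_i)$ or in $D_p$, such that $\sum_l\lambda_l\circ c_l>0$ on $X_0$. Put $\iota_i=c_i^{-1}\circ\chi_i$. Let $\iota_p$ be the inclusion of $Z_p$ in $X_\ep$, which is $\pi_p\circ\chi_p$ outside the monad of $p$. Outside the monads of $\Sigma$, put
$$\Psi=r\left(\frac{\sum_l(\lambda_l\circ\chi_l)\,\iota_l}{\sum_l\lambda_l\circ\chi_l}\right).$$
Over a real punctured neighborhood of $p$ this equals $\iota_p$, and we extend it by $\iota_p$ to the monad of $p$.

Let $\Psi_0:X_0^\circ\to X_0^\circ$ be given by the same formula with $\ep=0$. It is the identity outside a fixed compact set. It is the identity everywhere when all $f_i=\id$, and it depends continuously on $f$ in the $C^1$ topology. So, if $O$ is small, $\Psi_0$ is a $C^1$ diffeomorphism, and $\Psi$ is well defined, definable and $C^1$.

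If $a$ lies in no $U_i$, then $\Psi=\iota_p$ on the monad of $a$ for some $p$. If $a\in U_i$, then on this monad the Jacobian matrix of $\Psi$, in the chart $\chi_i$, is infinitesimally close to the invertible real Jacobian matrix of $\Psi_0$ at $a$. By the mean value inequality, $\Psi$ is injective on the monad. It also maps onto the monad of $\Psi_0(a)$. Indeed, for $y$ in the latter, minimize $|\Psi-y|^2$ on a closed ball around $a$ whose radius is infinitesimal but infinitely larger than $|\Psi(a)-y|$. The minimum is attained in the interior, and so it is zero.

Thus $\Psi$ is a continuous definable bijection between definably compact Hausdorff spaces, and hence a homeomorphism.
\end{proof}

\subsection{A surface below the Noether line}

For a closed oriented $4$-manifold we write $c_2$ for the Euler characteristic and $c_1^2=2c_2+3\operatorname{sign}$. For a complex surface these are the Chern numbers.

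\begin{fact}[{\cite[Chapters VI and VII]{bhpv}}]\label{fact surfaces}
A minimal compact complex surface with $c_1^2>0$ and $c_2>4$ is of general type. It satisfies Noether's inequality $5c_1^2-c_2+36\geq0$ and the Bogomolov--Miyaoka--Yau inequality $c_1^2\leq3c_2$.
\end{fact}

\begin{thm}[Failure of Noether's inequality]\label{thm noether}
There is a closed connected spin $4$-manifold $X'$ with $c_1^2=8$ and $c_2=100$ such that, in a suitable structure, $X'(R)$ is definably homeomorphic to a definably compact $K$-manifold. No compact complex surface has the integral cohomology ring of $X'$.
\end{thm}

\begin{proof}
Let $C$ be a smooth curve of bidegree $(2,2)$ in $S'=\PP^1\times\PP^1$. It is an elliptic curve, and its normal bundle $\mathcal N$ has degree $8$.

Let $\pi:S\to C$ be the Weierstrass fibration $y^2=x^3+ax+b$, for general $a\in H^0(C,\mathcal N^4)$ and $b\in H^0(C,\mathcal N^6)$. The surface $S$ is smooth, with canonical bundle $\pi^*\mathcal N$, Euler characteristic $96$ and signature $-64$. Its zero section has normal bundle $\mathcal N^{-1}$.

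Let $X_0$ be obtained by contracting the zero section. Its singular point is a simple elliptic singularity of degree $8$. By \cite{sa}, it is isomorphic to the vertex of the cone over $C$, embedded in $\PP^7$ by $\mathcal N$.

In the anticanonical embedding $S'\subseteq\PP^8$, the curve $C$ is a hyperplane section $\{t=0\}$. The linear form $t$ on the affine cone over $S'$ is a smoothing of the cone over $C$ (\cite{pi}). Its Milnor fiber is the complement of a tubular neighborhood $\nu'$ of $C$ in $S'$. Since $t$ is equivariant for the scalar action of the circle, the boundary of the Milnor fiber is identified with the link by a map of circle bundles over $C$. Hence Theorem \ref{thm smoothing} applies, with
$$X'=(S\setminus\operatorname{int}\nu)\cup(S'\setminus\operatorname{int}\nu').$$
Here $\nu$ is a tubular neighborhood of the zero section, and the gluing map extends to an orientation reversing diffeomorphism $\nu\to\nu'$.

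The Euler characteristic of $X'$ is $96+4=100$. By Novikov additivity its signature is $(-64+1)+(0-1)=-64$. So $c_1^2=8$.

The canonical bundles of $S$ and $S'$ are squares, so both surfaces are spin. The map $H^1(S;\ZZ/2)\to H^1(\nu;\ZZ/2)$ is surjective, because $\pi$ retracts $S$ onto the zero section. So every spin structure on $\nu$ extends to $S$. Extending the one which comes from $\nu'\subseteq S'$, we see that $X'$ is spin. In particular, its intersection form is even.

Suppose that a compact complex surface has the cohomology ring of $X'$. Its intersection form is even, so it contains no $(-1)$-curve and is minimal. It has $c_2=100$ and signature $-64$ or $64$. So $c_1^2=8$ or $c_1^2=392$. By Fact \ref{fact surfaces} both cases are impossible, since $5\cdot8-100+36<0$ and $392>300$.
\end{proof}

By triangulation, the o-minimal cohomology ring of this $K$-manifold is the cohomology ring of $X'$. This completes the proof of statements (i)--(v) of the introduction.

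\end{document}
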